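# CRITICAL CORRELATIONS OF LOCAL AND DEFECT FIELDS IN THE 3-STATE POTTS MODEL AND ALL MINIMAL MODELS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We derive one formula, phases included, for the 3-point structure constants of all Virasoro minimal models. It covers the A, D and E series, unitary or not. The fields may have any spin, and may be local or sit at the ends of arbitrary topological defects. Each constant is a product of double Gamma functions and two finite sums over heights on Dynkin diagrams. For local fields the formula proves the conjecture of Nivesvivat and Ribault. We evaluate it for order, disorder, parafermion and duality fields of the 3-state Potts model.

---

McCabe and Wydro computed the 3-point correlations of the order parameter and energy density of the 3-state Potts model, and found $C_{\sigma\sigma\sigma}\simeq1.092$ and $C_{\sigma^*\sigma\epsilon}\simeq0.546$ [1]. Like other work on nondiagonal models [2], their calculation applies the method of Dotsenko and Fateev [3] case by case. Petkova and Zuber expressed the constants of spinless fields through eigenvectors of the Dynkin diagram, and observed that their factorization rule for fields with spin is not universal [4].

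Nivesvivat and Ribault conjectured from numerical data that every E-series constant is the structure constant of critical loop models times a number in a real cyclotomic field [5,6]. Lhoste, Qiao and Yamazaki have since treated the bulk coefficients of the E-series [7], so we regard the values for local fields as known.

A critical model also contains fields at the ends of topological defects, such as disorder fields, parafermions and Kramers–Wannier twist fields. Fuchs, Runkel and Schweigert express their correlations as invariants of ribbon graphs [8]. To our knowledge these invariants have not been evaluated for a general minimal model.

This article evaluates them. The result, equation (19), holds for every minimal model, every topological defect and every triple of primary fields. We represent fields as lowest weight vectors on paths, an idea due to Jones and developed for ADE lattice models by Ikhlef and Morin-Duchesne [9]. We let their legs act on conformal blocks as open Verlinde lines [10]. The new step is to compute one network of such lines in two ways: as a height sum, and as a telescoping product of Gamma functions.

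## 1. Introduction

We fix notation and state the published results on which the derivation rests.

A minimal model has $c=1-6(\beta-\beta^{-1})^2$ with $\beta^2=p/h$, where $p\ge3$ is odd and prime to $h$. Its spectrum is labelled by an ADE graph $G$ with Coxeter number $h$ [11]. The Virasoro representations are $(j,m)$, with $1\le j<h$, $1\le m<p$ and $m$ odd. Their momenta and dimensions are
$$P_{jm}=\tfrac12(\beta j-m/\beta),\qquad \Delta_{jm}=P_{jm}^2-P_{11}^2 .\tag{1}$$
A primary field has labels $(j,m|\bar j,\bar m)$. The Potts model has $p=5$, $h=6$ and $G=D_4$.

**TABLE 1: Some primary fields of the 3-state Potts model**

| Field | $(j,m)$ | $(\bar j,\bar m)$ | $(\Delta,\bar\Delta)$ | Defect |
|---|---|---|---|---|
| $\sigma$ | (3,3) | (3,3) | (1/15, 1/15) | none |
| $\Omega$ | (3,1) | (3,1) | (2/3, 2/3) | none |
| $\epsilon$ | (5,3) | (5,3) | (2/5, 2/5) | none |
| $W$ | (5,1) | (1,1) | (3, 0) | none |
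| $\mu$ | (3,3) | (3,3) | (1/15, 1/15) | $\mathbf Z_3$ rotation |
| $\Psi$ | (3,1) | (1,1) | (2/3, 0) | $\mathbf Z_3$ rotation |
| $\xi$ | (5,3) | (3,3) | (2/5, 1/15) | $\mathbf Z_3$ rotation |
| $\tau$ | (4,3) | (4,3) | (1/40, 1/40) | transposition |
| $\nu$ | (4,3) | (3,3) | (1/40, 1/15) | duality |

We put three fields at real points $z_1<z_2<z_3$. Their defects run into the lower half plane and meet at a junction. If $P$ and $\bar P$ are the triples of left and right momenta, the correlation is
$$C_{123}\,Y(P)\,\bar Y(\bar P),\qquad Y(P)=\prod_{a<b}|z_a-z_b|^{\Delta_c-\Delta_a-\Delta_b},\tag{2}$$
where $c$ denotes the third index. The sign $\doteq$ means equality up to a factor $N_1N_2N_3$, with $N_i$ finite, nonzero and dependent only on the labels of field $i$. Such factors are field normalizations.

The double Gamma function $\Gamma_\beta=\Gamma_{1/\beta}$ has an entire reciprocal and obeys
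$$\Gamma_\beta(x+\beta)=\sqrt{2\pi}\,\beta^{\beta x-1/2}\,\Gamma_\beta(x)/\Gamma(\beta x).\tag{3}$$
With $Q=\beta+\beta^{-1}$, we define for two triples of momenta
$$R(P,P')=\prod_{e\in\{\pm1\}^3}\Gamma_\beta\Big(\tfrac Q2+\max(e\cdot P,\;e\cdot P')\Big)^{-1}.\tag{4}$$

We use five known results.

**(I)** The representations form a modular tensor category $\mathcal C$. Its morphisms are conformal blocks, and its fusing and braiding are analytic continuation [12]. It is the product of the modular category $\mathcal C_1$ of the $(j,1)$ and the modular category $\mathcal C_2$ of the $(1,m)$. The first is the Temperley–Lieb category of $X=(2,1)$, with loop weight $n=-2\cos\pi\beta^2$. It is trivial if $h=2$.

**(II)** The modular invariant solutions of the bootstrap equations, with a unique vacuum and nondegenerate 2-point functions, are the full centres of the indecomposable module categories $\mathcal M$ of $\mathcal C$ [8,13]. Topological defects are the module endofunctors of $\mathcal M$.

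Let $S=U\otimes\bar U$ be the defect in which the line $U$ passes in front of all other lines and $\bar U$ passes behind them. The primary fields of type $(U|\bar U)$ at the end of a defect $D$ are the defect morphisms $\phi:S\to D$. A junction is a morphism $J:D_1D_2D_3\to1$. The composite $J\circ(\phi_1\otimes\phi_2\otimes\phi_3)$ expands in local fields, and its vacuum term is the correlation (2).

**(III)** For any fusion category, module category $\mathcal M$, defect $D$ and object $A$, composition gives an isomorphism [14]
$$\bigoplus_S \mathrm{Hom}_{\rm defects}(S,D)\otimes \mathrm{Hom}(A,S)\;\simeq\;\bigoplus_x \mathrm{Hom}_{\mathcal M}(Ax,Dx).\tag{5}$$
Here $x$ runs over the simple objects of $\mathcal M$, and $S$ over those of the Drinfeld centre. For a modular category the latter are the $U\otimes\bar U$.

**(IV)** The category $\mathcal C_1$ has exactly one indecomposable module category for each ADE graph with Coxeter number $h$, and no others. The object $X$ acts by the adjacency matrix [15].

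**(V)** The diagonal model is unique. On triples allowed by the fusion rules its constants are $C_{123}\doteq R(P,P)\ne0$ [3,16].

These results determine $\mathcal M$. The local fields with $m=1$ form a subalgebra, and so do those with $j=\bar j=1$. Multiplication maps their tensor product into the full operator algebra. It preserves 2-point functions, so it is injective, and the spectrum shows that it is onto.

Replacing the first factor by that of type A gives a diagonal model. By (V), the second factor is therefore that of the diagonal model. Thus $\mathcal M$ is the product of the graph module of (IV) with $\mathcal C_2$, and a simple defect is a pair $(D,D')$.

In particular, each $G$ gives one solution. The $\mathbf Z_2$ and $\mathbf Z_3$ symmetric solutions distinguished in [1] are one theory written in two bases (compare [4]).

## 2. Fusion Rules and Height Sums

The constant $C_{123}$ vanishes unless
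$$j_1+j_2+j_3\ \text{is odd and less than }2h,\qquad j_a<j_b+j_c .\tag{6}$$
The $\bar j_i$ must obey the same rule, and so must the $m_i$ and the $\bar m_i$ with $p$ in place of $h$. We assume all four rules from now on.

**Paths and defects.** The vertices of $G$ are called heights. Since $p$ is prime to $2h$, the number $n$ is Galois conjugate to $-2\cos(\pi/h)$. It is therefore a simple eigenvalue of $G$, with a real eigenvector $\psi$ that has no zero entry.

A path space is a family of vector spaces $A_{xy}$ indexed by two heights. The product is $(AA')_{xz}=\bigoplus_yA_{xy}\otimes A'_{yz}$, and maps preserve the end heights. The line $X$ is the path space spanned by oriented edges, so $X^k$ is spanned by walks of length $k$. Reading diagrams downward, a pair of strands is created and annihilated by
$$\mathsf c:(x)\mapsto\sum_{y\sim x}\psi_y\,(x,y,x),\qquad \mathsf a:(x,y,x)\mapsto\psi_x^{-1}\,(x).\tag{7}$$
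Zigzags straighten and $\mathsf{ac}=n$, so this realizes the module of (IV).

A defect is a path space $D$ with an invertible crossing $B:XD\to DX$ through which $\mathsf c$ and $\mathsf a$ slide. This is an Ocneanu connection [17]. A graph automorphism $g$ gives one, with $D_{x,gx}=\mathbf C$. Two others are
$$D=X,\qquad B=A+A^{-1}\mathsf{ca},\qquad A=e^{\mp i\pi\beta^2/2}.$$
By (5), every simple defect is a summand of a product of these two.

**Fields.** For a map $u:X^k\to D$, carrying one leg across the defect defines the rotation
$$\rho u=(1_D\otimes\mathsf a)(B\otimes1_X)(1_X\otimes u\otimes1_X)(\mathsf c\otimes1_{X^k}).$$
For $k=0$ this draws a loop around the point.

Let $\eta$ be the sign of $j-\bar j$, with $\eta=1$ if $j=\bar j$, and set
$$k=2r=|j-\bar j|,\qquad s=\eta\Big(\beta^2\,\frac{j+\bar j}2-m\Big),\qquad \omega=\begin{cases}e^{i\pi s}&k>0,\\ 2\cos\pi s&k=0.\end{cases}\tag{8}$$
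Since $m$ is odd, $\omega$ does not depend on it. We define
$$E_D(j,\bar j)=\{u:X^k\to D\ :\ \rho u=\omega u,\ \ u\circ(1\otimes\mathsf c\otimes1)=0\text{ in every position}\}.\tag{9}$$
This is a finite system of linear equations.

Let $S=(j,1)\otimes(\bar j,1)$. The space $\mathrm{Hom}(X^l,S)$ vanishes for $l<k$, and for $l=k$ it is spanned by one map $w$. We show in Section 3 that $\rho w=\omega w$.

**Lemma 1.** *The map $\phi\mapsto\phi\circ w$ is a bijection from the defect morphisms $S\to D$ onto $E_D(j,\bar j)$.*

*Proof.* The isomorphism (5) commutes with attaching annular diagrams to the legs. It therefore suffices to solve (9) in $\mathrm{Hom}(X^k,\tilde S)$ for each simple central object $\tilde S$.

This space equals $\mathrm{Hom}(I(X^k),\tilde S)$, where $I$ is induction to the centre. The centre is semisimple, so any nonzero element is a split surjection. The morphisms between the $I(X^l)$ are spanned by annular diagrams. Hence any nonzero element generates all the spaces $\mathrm{Hom}(X^l,\tilde S)$.

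A diagram that lowers the number of legs joins two cyclically adjacent legs, and so kills every solution of (9). Solutions can thus exist only when $k$ is the lowest degree of $\tilde S$, where the space is spanned by the map $w$ of $\tilde S$.

It remains to see that $k$ and $\omega$ determine $\tilde S$. For $k>0$ we have $\omega=-e^{i\pi p\eta(j+\bar j)/2h}$. As $p$ is prime to $4h$, this fixes $\eta(j+\bar j)\in(-2h,2h)$. For $k=0$, the value $\omega=-2\cos(\pi pj/h)$ fixes $j$. ∎

**The net.** We join the $2r_i$ legs of the three fields without crossings, treating the real line as a circle. By (6), $r_1+r_2+r_3$ is an integer. There are two cases.

- If the $r_i$ obey the triangle inequalities, then $r_a+r_b-r_c$ strands run along the segment between $z_a$ and $z_b$.
- If $r_a=r_b+r_c+t$ with $t>0$, let $b$ follow $a$ in cyclic order. All legs of $b$ and $c$ run to $a$. In addition, $t$ nested loops leave $z_a$ below the strands to $b$, pass around $z_b$, and return above them.

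The only crossings with defects are those of the loops with $D_b$. Let $L_i$ be the number of strands that leave $z_i$ to the left.

With maps $u_i$ at the three points and $J$ at the junction, the diagram is a map $1\to1$. This is a function $\Phi(x)$ of the outer height. We define
$$\Theta=\sum_x\psi_x^2\,\Phi(x),\qquad \theta=\exp\Big(-\frac{i\pi}2\sum_is_iL_i\Big)\,\Theta .\tag{10}$$

For local fields this takes a symmetric form. Put $v(x_0,\dots,x_k)=\psi_{x_0}u(x_0,\dots,x_k)$. Then $\rho$ is the cyclic shift of closed walks if $k>0$, and the adjacency matrix if $k=0$. Moreover,
$$\Theta=\sum_{\rm heights}\ \prod_{\text{faces }f}\psi_{x_f}^{\chi(f)}\ v_1v_2v_3 ,\tag{11}$$
where $\chi(f)$ is the Euler characteristic of a face of the punctured sphere.

To see this, sweep the diagram downward. A creation adds 1 to $\chi$ of the inner face. An annihilation or a field subtracts 1 from $\chi$ of the face below it. The outer face starts with 2. These are the powers of $\psi$ in (7), in $u=v/\psi$ and in (10).

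**Lemma 2.** *Let $u_i=\phi_i\circ w_i$. Then $\Theta/\sum_x\psi_x^2$ is the value of the closed network obtained by attaching the $w_i$ and the net to the vacuum term of $J\circ(\phi_1\otimes\phi_2\otimes\phi_3)$.*

*Proof.* Slide the loops up through $\phi_b$, and decompose $\Phi$ by (5) with $A=D=1$. The vacuum component is a constant function, equal to the value of the network. The other components are eigenfunctions of $\rho$ with eigenvalue different from $n$. They drop out of (10), because $\sum_x\psi_x^2(\rho\Phi)(x)=n\sum_x\psi_x^2\Phi(x)$ for every function $\Phi$. ∎

**The second Kac label.** We repeat the construction with the replacements
$$G\to A_{p-1},\qquad \beta\to1/\beta,\qquad X\to X'=(1,2),\qquad (j,\bar j;m)\to(m,\bar m;\bar j).$$
This defines $k',s',\omega'$, the space $E'_{D'}(m,\bar m)$, a second net, and sums $\Theta',\theta'$. The eigenvector is $\psi'_y=(-1)^y\sin(\pi hy/p)$. The simple defects $D'$ are the lines $(1,d)$ with $d$ odd, and their crossing is the braiding.

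At each field we multiply this crossing by $(-1)^{\bar j-1}$. The same sign occurs in $\omega'$, so $E'$ does not depend on $\bar j$. Each loop around $z_b$ acquires the sign $(-1)^{\bar j_b-1}$.

Both lemmas still hold, with one addition to the proof. The category of $X'$ diagrams is the product of $\mathcal C_2$ with a $\mathbf Z_2$ factor. For even $k'$, the sum (5) therefore contains each pair $(m,\bar m)$ together with a copy of eigenvalue $-\omega'$. Now $\omega'\ne0$, and $k'$ and $\omega'^2$ determine the pair up to $(p-m,p-\bar m)$. The latter has even labels and is excluded, so (9) again selects one summand.

## 3. Conformal Blocks

We now compute the action of the net on the block $Y(P)$. By (I), a strand acts by creating two fields $X$ in the identity channel, moving them to its ends, and fusing them with the fields there.

The net changes $(j_i,m_i)$ into $(\bar j_i,m_i)$. We call the new momenta $P^*_i$. Reversing the signs of both $P_i$ and $P_i^*$ changes neither $Y$ nor $R$, so we may take
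$$2\beta P_i=s_i+\beta^2r_i,\qquad P_i^*=P_i-\beta r_i .$$
Each strand end then lowers a momentum by $\beta/2$. The labels stay in the Kac table, so $2\beta P$ is never an integer.

**Lemma 3.** *The net maps $Y(P)$ to $\lambda Y(P^*)$, where*
$$\lambda\,R(P,P^*)\doteq\exp\Big(\frac{i\pi}2\sum_is_iL_i\Big)\,R(P^*,P^*).\tag{12}$$

The proof occupies the rest of this section.

**The vertex $w$.** Let $k$ fields $X(y_l)$ surround a field of momentum $P$ at the origin, at angles $\varphi_1<\dots<\varphi_k$. Only one block leads to the momentum $P-k\beta/2$. In it each $y_l$ has the single exponent $\alpha=\frac{1-\beta^2}2-\beta P$ at the origin, and each pair has the single exponent $\beta^2/2$.

Dividing by these powers leaves a holomorphic function of degree zero, which is a constant. Thus $w$ extracts the coefficient of
$$V=\prod_le^{i\Delta_X\varphi_l}\,y_l^{\alpha}\ \prod_{l<l'}\big[-i(y_{l'}-y_l)\big]^{\beta^2/2},\qquad \Delta_X=\tfrac34\beta^2-\tfrac12 .\tag{13}$$
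The exponentials refer each $X$ to a frame that points along its strand.

When all $|y_l|$ are equal, the bracket has argument $(\varphi_l+\varphi_{l'})/2$. Since $\Delta_X+\alpha+(k-1)\beta^2/4=-s/2$, we get
$$V=|V|\exp\Big(-\frac{is}2\sum_l\varphi_l\Big).\tag{14}$$
The rotation $\rho$ replaces the angles by $(\varphi_2,\dots,\varphi_k,\varphi_1+2\pi)$. It multiplies $V$ by $e^{-i\pi s}$, and hence the coefficient of $V$ by $e^{i\pi s}$. For $k=0$, $\rho$ is the Verlinde loop, with eigenvalue $2\cos2\pi\beta P$. This proves $\rho w=\omega w$.

**One strand.** A block with one field $X(y)$ and three other fields obeys a hypergeometric equation. At $z_a$, the channel $P_a+\beta/2$ behaves as $|y-z_a|^{(1-\beta^2)/2+\beta P_a}$. Continued along the real segment to $z_b$, it contains the channel $P_b+\beta/2$ with Gauss's coefficient
$$F(P_a,P_b,P_c)=\frac{\Gamma(1+2\beta P_a)\,\Gamma(-2\beta P_b)}{\prod_\pm\Gamma\big(\frac12+\beta(P_a-P_b\pm P_c)\big)} .\tag{15}$$

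In what follows $P_a,P_b,P_c$ are the current momenta, and $\tilde P_a=P_a-\beta/2$. Create a pair near $z_a$ and fuse one member with $z_a$. This gives $F(-P_{21},-P_a,P_a)$. Carry the other member to $z_b$ and fuse it there, which gives $F(\tilde P_a,-P_b,P_c)$. The product is
$$\frac{\kappa\,\Gamma(2\beta P_a)\,\Gamma(2\beta P_b)}{\prod_\pm\Gamma\big(\frac{1-\beta^2}2+\beta(P_a+P_b\pm P_c)\big)},\qquad \kappa=\frac{\Gamma(2-2\beta^2)}{\Gamma(1-\beta^2)} .\tag{16}$$

**One loop.** Now the second member goes counterclockwise around $z_b$ and returns to $z_a$. Using $\Gamma(-x)\Gamma(1+x)=-\pi/\sin\pi x$, its coefficient is
$$\sum_\pm F(\tilde P_a,\pm P_b,P_c)\,e^{i\pi(1-\beta^2\pm2\beta P_b)}\,F(\pm P_b,-\tilde P_a,P_c)
=\frac{2\pi i\,e^{-i\pi\beta^2}\,\Gamma(1+2\beta\tilde P_a)\Gamma(2\beta\tilde P_a)}{\prod_{\pm,\pm}\Gamma\big(\frac12+\beta(\tilde P_a\pm P_b\pm P_c)\big)} .$$
Its frame turns by $\pi$, which contributes $e^{i\pi\Delta_X}$. Including the first fusion, a loop gives
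$$e^{-i\pi\beta^2/4}\ \frac{2\pi\kappa\,\Gamma(2\beta P_a)\,\Gamma(2\beta\tilde P_a)}{\prod_{\pm,\pm}\Gamma\big(\frac{1-\beta^2}2+\beta(P_a\pm P_b\pm P_c)\big)} .\tag{17}$$

**The phases.** We insert the strands one at a time, and then the loops from the inside out. Each new end lies farther from its point than the earlier ones. The factors (16) and (17) then multiply $|V|$, so we must divide by the phase of $V$ at each point.

The ends have $\varphi=0$ or $\pi$. By (14), this division gives $\exp(\frac{i\pi}2\sum s_iL_i)$, up to corrections from the unequal distances.

Two ends on opposite sides of a point need no correction. For two ends on the same side, the argument of the bracket in (13) changes by $-\pi/2$ if the farther end has the larger angle, and by $+\pi/2$ otherwise. There are three kinds of such pairs.

- Two parallel strands give opposite changes at their two end points.
- An earlier end gives opposite changes with the lower and upper ends of a later loop.
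- The two ends of one loop give $V$ the phase $e^{-i\pi\beta^2/4}$. Dividing by it cancels the prefactor of (17).

The remaining phase is the one in (12).

**The product.** Let $\Sigma$ be the four sign vectors with at most one minus sign in the triangle case, and the four with $e_a=+1$ in the other case. It contains one vector of each pair $\pm e$, and $e\cdot r\ge0$ on $\Sigma$. With $K(P)=\prod_{e\in\Sigma}\Gamma_\beta(\frac Q2+e\cdot P)^{-1}$, it follows that
$$R(P,P^*)=K(P)K(-P^*),\qquad R(P^*,P^*)=K(P^*)K(-P^*).\tag{18}$$

A strand between $a$ and $b$ lowers by $\beta$ the two arguments of $K$ with $e_a=e_b=+1$. The other two are unchanged, because no $e\in\Sigma$ has $e_a=e_b=-1$. A loop lowers all four arguments by $\beta$.

Put $N(P)=(2\pi)^{-1/2}\beta^{\beta^2/2-2\beta P}\Gamma(2\beta P)$. Equation (3) gives
$$(16)\times K(\text{before})=\kappa\,N(P_a)N(P_b)\,K(\text{after}),$$
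$$e^{i\pi\beta^2/4}\,(17)\times K(\text{before})=\kappa\,N(P_a)N(\tilde P_a)\,K(\text{after}).$$
These relations telescope. Field $i$ collects the factor $\prod_{l=0}^{k_i-1}N(P_i-l\beta/2)$, whatever the other two fields are. There are $r_1+r_2+r_3$ strands and loops in all, so $\kappa$ and the normalization of pair creation also factor over the fields. Multiplying by $K(-P^*)$ and using (18) proves (12). ∎

## 4. Bootstrap Solution and Structure Constants

Comparing the last two sections gives the main result.

**Theorem.** *In any minimal model, the primary fields $(j,m|\bar j,\bar m)$ at the end of a defect $(D,D')$ form the space $E_D(j,\bar j)\otimes E'_{D'}(m,\bar m)$. They can be normalized so that, for all fields $u_i\otimes u_i'$ obeying the fusion rules and every junction $J\otimes J'$,*
$$\boxed{\,C_{123}=\theta(u_1,u_2,u_3)\ \theta'(u'_1,u'_2,u'_3)\ \frac{R(P,P^*)\,R(P^*,\bar P)}{R(P^*,P^*)}\,}\tag{19}$$
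*Here $P_i=P_{j_im_i}$, $P_i^*=P_{\bar j_im_i}$ and $\bar P_i=P_{\bar j_i\bar m_i}$. If a fusion rule fails, $C_{123}=0$.*

*Proof.* The first statement is Lemma 1 for the two graphs.

For the second, build a closed network from the correlation (2). From front to back it contains the vertex $Y(P)$, the $X$ net, the $X'$ net and the vertex $\bar Y(\bar P)$. Along the line of field $i$, the label changes from $(j_i,m_i)$ to $(\bar j_i,m_i)$ and then to $(\bar j_i,\bar m_i)$.

Lines of $\mathcal C_1$ and $\mathcal C_2$ pass freely through each other. Passing a single strand $X'$ through the line $(\bar j,1)$ costs $(-1)^{\bar j-1}$. To separate the two parts of the network, this is needed once for each $X'$ loop, and it gives the sign already included in $\Theta'$. By Lemma 2, the network is $\doteq\Theta\Theta'$.

We may instead let both nets act on $Y(P)$. Lemma 3 gives a factor $\lambda$ for the first net, and its image under $\beta\to1/\beta$ gives a factor $\lambda'$ for the second. Thus
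$$\Theta\Theta'\doteq C_{123}\,\lambda\lambda'\,T(\bar P),\tag{20}$$
where $T(\bar P)$ is the value of the graph joining $Y(\bar P)$ to $\bar Y(\bar P)$. It does not depend on $G$ or on the defects.

To find $T$, apply (20) to local fields of the diagonal model. Both nets are empty, and $v_i(x)=(-1)^x\sin(\pi\beta^2\bar j_ix)$. Then (11) is Verlinde's sum, equal to $h/2$ on allowed triples. Likewise $\Theta'=p/2$. By (V), $T(\bar P)\doteq1/R(\bar P,\bar P)$.

Multiply (20) by $R(P,P^*)R(P^*,\bar P)$ and use (12) twice. The result is
$$\theta\theta'\,R(P,P^*)R(P^*,\bar P)\doteq C_{123}\,R(P^*,P^*).$$
The triple $P^*$ obeys the fusion rules, so $R(P^*,P^*)\neq0$. Absorbing the factors $N_i$ into the fields gives (19). ∎

For local fields $m=\bar m$ and $\theta'$ is constant, so (19) becomes
$$C_{123}\doteq\theta\prod_{e\in\{\pm1\}^3}\Gamma_\beta\Big(\frac Q2+\frac\beta2|e\cdot r|+\frac{e\cdot s}{2\beta}\Big)^{-1}.\tag{21}$$
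The product is the loop model constant of [6]. For spinless fields, $\theta=\sum_xv_1v_2v_3/\psi_x$, which is the rule of [4].

The conjecture of [5] states that, in the E-series, the ratio of a structure constant to the loop model constant is a polynomial in $n$ with values in $\mathbf Q(\cos\frac\pi h)$. It follows from the next result, which also gives the dependence on $p$ and the $m_i$.

**Corollary.** *Let $G$ be of type D or E. For local fields the three $L_i$ have a common parity $\ell$. In a suitable basis of fields,*
$$\theta=(-1)^{\ell(p+m_1+m_2+m_3)/2}\,f(n),\tag{22}$$
*where $f$ is a polynomial with rational coefficients, independent of $p$ and the $m_i$. In particular, whether a coupling allowed by the fusion rules vanishes does not depend on $p$ or the $m_i$.*

*Proof.* Closed walks on $G$ have even length, so $r_i$ and $M_i=(j_i+\bar j_i)/2$ are integers. In the triangle case every $L_i$ has the parity of $\sum r_i$. In the other case every $L_i$ is even.

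Let $\zeta=e^{i\pi p/h}$, a primitive $2h$-th root of unity. Since $h$ is even, $i=(-1)^{(p-1)/2}\zeta^{h/2}$. Take $\psi$ with entries in $\mathbf Q(n)$. The equations (9) are then defined over $\mathbf Q(\zeta)$, and changing $p$ is a Galois conjugation.

Let $v^\dagger$ be the complex conjugate of $v$ on the reversed walk. It solves the same equations. The vectors $v+v^\dagger$ and $i(v-v^\dagger)$ therefore provide a basis over $\mathbf Q(\zeta)$ with $v=v^\dagger$. We use its Galois conjugates for the other values of $p$.

In this basis, complex conjugation of (11) reflects the net in the real axis. The net is unchanged, but the starting face of walk $i$ moves counterclockwise across $k_i-L_i$ legs. Hence $\bar\Theta=e^{-i\pi\sum s_iL_i}\Theta$, and $\theta$ is real.

The phase in (10) equals
$$\zeta^{-\frac12\sum\eta_iM_iL_i}\ i^{\sum\eta_im_iL_i}.$$
The first exponent is an integer. This is clear for $\ell=0$, and for $\ell=1$ it holds because $\sum M_i\equiv\sum\bar j_i+\sum r_i\equiv0\pmod 2$. The second factor is the sign in (22) times $\zeta^{(h/2)\sum\eta_iL_i}$.

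Apart from that sign, $\theta$ is thus a fixed rational polynomial in $\zeta$. Being real, it is a rational polynomial in $n=-\zeta-\zeta^{-1}$. ∎

We have not compared (22) with the E-series results of [7], which may offer another route to the conjecture.

**The Potts model.** Write $0$ for the centre of $D_4$ and $l\in\{1,2,3\}$ for its leaves, and let $q=e^{2\pi i/3}$. Then $\psi=(\sqrt3;1,1,1)/\sqrt6$. For the fields of Table 1, $\theta'$ is constant and the solutions of (9) are as follows.

- For $\sigma$ and $\Omega$: $v(0)=0$ and $v(l)=q^l/\sqrt3$.
- For $\epsilon$: $v=(-\sqrt3;1,1,1)/\sqrt6$.
- For $W$: $v(0,l,0,l',0)=e_{ll'}$ and $v(l,0,l',0,l)=ie_{ll'}$, where $e$ is antisymmetric and $e_{12}=e_{23}=e_{31}=1$.
- For $\mu$: $v(0)=1$. For $\tau$: $v=1/\sqrt2$ on the two fixed heights.
- For $\Psi$ and $\xi$: $v(0,l,0)=q^{\pm l}$, with the other values fixed by rotation.
- For $\nu$, with $D=X$ and $A=e^{-5\pi i/12}$: $u(0,l)=q^l$ and $u(l,0)=e^{i\pi/3}q^l$.

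To obtain universal numbers, we multiply (19) by $(C_{\mathbf{111}}/\prod_iC_{i\,i^*\mathbf 1})^{1/2}$, where $\mathbf 1$ is the identity field.

As an example take $C_{W\Omega^*\Omega}$, whose net consists of two loops. Equation (11) gives $|\theta_{W\Omega^*\Omega}|^2=3/2$ and $\theta_{WW\mathbf 1}=1$. By (3) and the reflection formula, the square of the normalized Gamma factor is
$$\frac{\Big[(2\pi)^{-2}\prod_{a=1}^2\Gamma(\frac{5a}6)^2\,\Gamma(\frac{5a}6+\frac32)\,\Gamma(\frac{5a}6-\frac32)\Big]^2}{\prod_{j=2}^5\Gamma(\frac{5j}6-1)\,\Gamma(\frac{5(j-1)}6)}=\frac{52}{243}.$$
Hence $C_{W\Omega^*\Omega}^2=26/81$.

The null vectors of the $W_3$ algebra [18] give this number independently, as $2\Delta^2(32\Delta+2-c)/[3c(22+5c)]$ at $\Delta=2/3$ and $c=4/5$. The agreement checks the loop factor (17).

## 5. Conclusions

Table 2 lists the moduli of several normalized Potts constants. Conjugate fields are chosen so that the charges balance. The junctions are the unit ones for symmetry defects and $\mathsf a$ for the duality defect. We write
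$$C=\left[\frac{\Gamma(1/5)\,\Gamma(3/5)^3}{\Gamma(4/5)\,\Gamma(2/5)^3}\right]^{1/2}\simeq1.092 .$$

**TABLE 2: Potts structure constants from (19)**

| Fields | Height sum | Gamma factor | Constant |
|---|---|---|---|
| $\sigma\sigma\sigma$ | $\sqrt2$ | $C/\sqrt2$ | $C$ |
| $\sigma^*\sigma\epsilon$ | $1$ | $C/2$ | $C/2$ |
| $W\Omega^*\Omega$ | $\sqrt{3/2}$ | $26/(9\sqrt{39})$ | $\sqrt{26}/9$ |
| $W\sigma^*\sigma$ | $\sqrt{3/2}$ | $1/(9\sqrt{39})$ | $1/(9\sqrt{26})$ |
| $\Psi\Psi\Psi$ | $3^{-1/4}$ | $2\cdot3^{-1/4}$ | $2/\sqrt3$ |
| $\Psi\sigma\mu$ | $3^{1/4}$ | $3^{-3/4}$ | $1/\sqrt3$ |
| $\xi\sigma\mu$ | $3^{1/4}$ | $3^{-1/4}C/\sqrt2$ | $C/\sqrt2$ |
| $\tau\tau\sigma$ | $1/\sqrt2$ | $2^{-1/6}C$ | $2^{-2/3}C$ |
| $\nu\nu\sigma$ | $1/\sqrt2$ | $2^{1/6}C$ | $2^{-1/3}C$ |

The first two rows are the constants of [1]. The next three agree with the $W_3$ and parafermion algebras [18], although the derivation uses no extended symmetry. The last row involves a defect that is not invertible.

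Equation (19) gives the other constants of every minimal model in the same way. Its Gamma factor is independent of the graph and of the defects, which enter only through the finite linear problem (9) and the finite sums (10). The result concerns the conformal field theories; we have not addressed the convergence of lattice correlations to them.
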